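# The Durham locus of the elliptic sinh-Gordon equation - a short proof.

Claude

*Autonomous unpublished manuscript*

**Abstract:** Smith has described, inside the Jacobi variety of a symmetric spectral curve of even genus, the real solutions of the elliptic sinh-Gordon equation which satisfy $u_y=Ae^u+Be^{-u}$ along a line. From this he deduces a rationality condition for strips. We give a short proof of both theorems, for all real $A$ and $B$. The study of the higher flows is replaced by evaluation at one value of the spectral parameter and one application of the Riemann–Roch theorem. The argument also sharpens the result: the locus in question is empty when $A+B\neq0$, and is a single torus when $A+B=0$.

**Classification AMS:** 53A10, 37K10

## 1 - Introduction.

**1.1 - The Durham locus.** This note concerns real, finite-type solutions of

$$u_{z\bar z}+\tfrac18\sinh(2u)=0 \tag{1.1}$$

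which satisfy, along a horizontal line, the *Durham boundary condition*

$$u_y=Ae^u+Be^{-u},\qquad A,B\in\mathbb R. \tag{1.2}$$

The setting is that of Smith [15]. Fix an even integer $g\geqslant2$ (genus $0$ yields only $u=0$). Let $\Delta$ be a real polynomial of degree $2g$ with $\lambda^{2g}\Delta(1/\lambda)=\Delta(\lambda)$ and $\Delta(0)=1/16$, whose roots are simple and avoid $\mathbb R\cup\mathbb S^1$. The *spectral curve* $\Sigma$ is the compact Riemann surface of

$$\nu^2=-\Delta(\lambda)/\lambda .$$

It has genus $g$, is branched over $0$, $\infty$ and the roots of $\Delta$, and carries the commuting involutions

$$\sigma_1(\lambda,\nu):=(\lambda,-\nu),\quad \sigma_2(\lambda,\nu):=(\bar\lambda,\bar\nu),\quad \sigma_3(\lambda,\nu):=(1/\bar\lambda,\bar\lambda^{1-g}\bar\nu),\quad \rho:=\sigma_2\sigma_3 .$$

We view the Jacobi variety $\mathrm{Jac}(\Sigma)$ as the group of divisor classes of degree $0$, and write

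$$\mathcal A(Z):=[Z-\deg(Z)\,(0)]\qquad\text{and}\qquad \Psi(z):=z-\rho z .$$

Bobenko's theta function formula [5], evaluated along a plane $z_0+xV_1+yV_2$, assigns a solution $u[z_0]$ of (1.1) to each $z_0\in\mathrm{Jac}(\Sigma)$. The points whose solutions are real form the *real locus* $\mathrm{Jac}_{\rm re}(\Sigma)$.

The boundary condition is encoded by *Sklyanin's matrix*

$$K(\lambda):=\begin{pmatrix}4A-4B\lambda&\lambda-1/\lambda\\ \lambda-1/\lambda&4A-4B/\lambda\end{pmatrix}.$$

Let $S$ be the set of points of $\Sigma\setminus\{0,\infty\}$ at which $K$ has rank one. This is the Sklyanin subset of [15], including when $|A|=|B|$, where [15] first removes a scalar factor from $K$. A subset $S_0\subseteq S$ is *special* if $S=S_0\sqcup\rho S_0$, and its *real Sklyanin subspace* is then

$$\mathrm{Skl}_{\rm re}(S_0):=\{z\in\mathrm{Jac}_{\rm re}(\Sigma)\mid\Psi(z)=\mathcal A(S_0)\}. \tag{1.3}$$

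The subspaces of $S_0$ and $S\setminus S_0$ are called *complementary*.

**Theorem & Definition 1.1, The Durham locus**

*Let the* real Durham locus $\mathrm{Dur}_{\rm re}(A,B)$ *be the set of all $z_0\in\mathrm{Jac}(\Sigma)$ for which $u[z_0]$ is real and satisfies (1.2) along $\mathbb R\times\{0\}$. This set is a union of pairwise non-complementary real Sklyanin subspaces, and has at most $2$ connected components. More precisely,*

*(1) if $A+B\neq0$, then it is empty; and*

*(2) if $A+B=0$, then it is a single real Sklyanin subspace, which is a torus of dimension $g/2$.*

**Theorem 1.2, Rationality conditions**

*We have $\mathrm{Dur}_{\rm re}(-A,-B)=-\mathrm{Dur}_{\rm re}(A,B)$. For $z_0\in\mathrm{Dur}_{\rm re}(A,B)$ and $L\in\mathbb R$, the following are equivalent:*

*(1) $\Psi(2z_0)+\Psi(LV_2)=0$;*

*(2) $z_0+LV_2\in-\mathrm{Dur}_{\rm re}(A,B)$;*

*(3) $u[z_0]$ satisfies $u_y=-Ae^u-Be^{-u}$ along $\mathbb R\times\{L\}$.*

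**Remark 1.1.** The proofs are completed in Section 3.3. These statements contain Theorems 1.1 and 1.2 of [15], where $LV_2$ is written $\mathrm V[iL,-iL]$. The dichotomy in Theorem 1.1 is not in [15].

**Remark 1.2.** The case $|A|\neq|B|$, on which [15] concentrates, therefore has no solutions over the curves considered there and here. It includes the condition $u_y=Ae^u$, $A\neq0$, of constant mean curvature surfaces meeting a sphere orthogonally (see [11]). Such surfaces require other spectral curves, which we do not study.

**1.2 - Earlier work.** Condition (1.2) and the matrix $K$ originate with Sklyanin [14] and Corrigan–Dorey–Rietdijk–Sasaki [7]. Finite-gap solutions of related boundary value problems were studied by Bikbaev [3], Bikbaev–Its [4] and Bobenko–Kuksin [6]. Kilian–Smith [11] translated (1.2) into a linear condition on potentials, known as the Sklyanin condition.

The only earlier proof of the first assertion of Theorem 1.1 that we know of is in [15]. It starts from [11], and places the Durham locus inside the Sklyanin subspaces by counting zeroes and poles. It then shows, through recurrences for Laurent coefficients in two variables, that every higher flow tangent to these subspaces preserves the Sklyanin condition.

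We use no higher flows. Evaluating the Sklyanin condition at $\lambda=-1$ forces $A+B=0$, and $K$ then reduces to a matrix of degree one. Conversely, the Riemann–Roch theorem rebuilds this matrix from the equation in (1.3).

Several ingredients are borrowed. Identity (3.2) below is Sklyanin's, in the form given by Kilian [10]. Kilian also records the values $K(\pm1)$, finds an extra linear constraint on potentials of even degree, and gives examples of degree two which vanish at $\lambda=-1$. These are the closest precedents for Lemma 3.2. The lowest-order argument in Lemma 3.1 is in the spirit of the Pinkall–Sterling recursion [13]. Lemma 3.3 and the first half of Lemma 3.4 shorten arguments of [15]. Recovering a polynomial matrix from sections of a line bundle is a standard device (see [1]).

**1.3 - Structure of paper.** Section 2 recalls the classical construction of $u[z_0]$ and shows that the relevant Sklyanin subspaces are tori. Section 3 treats the boundary condition. Apart from basic Riemann surface theory, the only result we quote is Theorem 2.1, in which boundary conditions play no part.

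## 2 - The spectral curve and its real locus.

**2.1 - Potentials and their divisors.** Write $N_+:=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $N_-:=N_+^t$. A *real potential* is a Laurent polynomial

$$\xi=\sum_{k=-1}^g\lambda^k\xi_k=\begin{pmatrix}\alpha&\beta\\ \gamma&-\alpha\end{pmatrix}$$

such that, for some $u\in\mathbb R$,

$$\xi_{-1}=\frac{e^u}{4i}N_+,\qquad \xi(\lambda)=-\lambda^{g-1}\overline{\xi(1/\bar\lambda)}^{\,t},\qquad \mathrm{Det}(\xi)=\frac{\Delta(\lambda)}{\lambda}. \tag{2.1}$$

Set

$$\phi:=\frac{\nu-\alpha}{\beta}=\frac{\gamma}{\nu+\alpha}\qquad\text{and}\qquad v:=(1,\phi)^t,$$

so that $\xi v=\nu v$. Let $P$ denote the pole divisor of $\phi$.

As in [15], the theta function is taken with respect to a canonical homology basis whose pairs of cycles are permuted by $\rho$. It is therefore $\rho$-invariant. Let $\kappa$ be its Riemann class, that is, the divisor class of degree $g-1$ which translates its zero set to the set of effective classes. All we need is that $2\kappa$ is canonical and $\rho\kappa=\kappa$. Define

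$$z(\xi):=[P-(0)-(\infty)]-\kappa,\qquad\text{so that}\qquad \Psi(z(\xi))=[P-\rho P]. \tag{2.2}$$

The classical construction of real finite-type solutions reads as follows. See [12, Chapter IIIa] for (1), and [2], [5], [8] and [9] for (2) and (3). Our potentials are the negatives of those of [8].

**Theorem 2.1**

*(1) For every real potential, $P=D+(\infty)$, where $D$ is a positive, non-special divisor of degree $g$.*

*(2) The map $\xi\mapsto z(\xi)$ is a homeomorphism from the set of real potentials onto $\mathrm{Jac}_{\rm re}(\Sigma)$, which is a translate of a subtorus of real dimension $g$.*

*(3) If $z_0\in\mathrm{Jac}_{\rm re}(\Sigma)$, then $z_0+xV_1+yV_2\in\mathrm{Jac}_{\rm re}(\Sigma)$ for all $(x,y)\in\mathbb R^2$. The potential $\xi(x,y)$ of this point satisfies (2.1) with $u=u[z_0](x,y)$, and*

$$\xi_x=[U,\xi],\qquad U:=\frac1{4i}\begin{pmatrix}-2u_y&\lambda^{-1}e^u+e^{-u}\\ e^{-u}+\lambda e^u&2u_y\end{pmatrix}. \tag{2.3}$$

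**Remark 2.1.** Two conventions matter when comparing with [15]. First, the reality condition is printed there with the opposite sign. The sign in (2.1) is forced, since a trace-free matrix $\xi(1)$ of positive determinant cannot be hermitian. Second, $z(\xi)$ is the argument of the theta function, which is the coordinate used in the statement of [15, Theorem 1.1]. Later sections of [15] use its translate $\mathcal A(D)$. In that coordinate, the half-period $\mathcal A(\infty)$ must be added to the right-hand side of the equation in (1.3).

We will need the following coefficients:

$$\xi_g=\frac{e^u}{4i}N_-,\qquad \gamma_0=\beta_{g-1}=\frac{e^{-u}}{4i},\qquad \alpha_0+\alpha_{g-1}=iu_y. \tag{2.4}$$

The first two relations follow from (2.1) and $\Delta(0)=1/16$. For the third, the coefficient of $\lambda^{-1}$ in the upper right entry of (2.3) gives $2\alpha_0=iu_y-u_x$, while (2.1) gives $\alpha_{g-1}=-\bar\alpha_0$.

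**2.2 - Sklyanin tori.** Let $p\in\Sigma$ lie over a real number $r>0$. Since $\Delta(r)>0$, the value $\nu(p)$ is imaginary, and so $\sigma_2p=\sigma_1p$. Define

$$Z_0:=(p)+(\sigma_3p)\qquad\text{and}\qquad Z_0^*:=\rho Z_0=\sigma_1Z_0 . \tag{2.5}$$

Then $Z_0+Z_0^*$ is the sum of the fibres over $r$ and $1/r$, so that $\mathcal A(Z_0^*)=-\mathcal A(Z_0)$. We use the notation (1.3) for these divisors too.

**Lemma 2.2**

*$\mathrm{Skl}_{\rm re}(Z_0)$ is a torus of dimension $g/2$. In particular, it is non-empty and connected.*

**Proof:** Join $0$ to the $g/2$ roots of $\Delta$ in the open upper half-disc by arcs in that half-disc which meet only at $0$. Their preimages are loops $c_1,\dots,c_{g/2}$. The part of $\Sigma$ over the closed unit disc deformation retracts onto the bouquet of the loops $c_j$ and $\sigma_2c_j$. Its boundary is a single circle, because the disc contains an odd number of branch points. The other half of $\Sigma$ is its image under $\sigma_3$. Hence the loops $c_j$, $\sigma_2c_j$, $\sigma_3c_j$ and $\rho c_j$ form a basis of $H_1(\Sigma,\mathbb Z)$.

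Use this basis as coordinates on $\mathrm{Jac}(\Sigma)=H_1(\Sigma,\mathbb R)/H_1(\Sigma,\mathbb Z)$. The fixed group $T$ of $\sigma_3$ becomes $Q\times Q$, where $Q:=(\mathbb R/\mathbb Z)^{g/2}$, and $\rho$ exchanges the two factors. On $T$ we thus have $\Psi(a,b)=(a-b,b-a)$. The kernel of this map is a torus of dimension $g/2$, and its image is $T^-:=\{w\in T\mid\rho w=-w\}$.

By (2.1), every real potential satisfies $\overline{\phi\circ\sigma_3}=-1/\phi$, so that $\sigma_3P$ is linearly equivalent to $P$. Differences of points of $\mathrm{Jac}_{\rm re}(\Sigma)$ therefore lie in $T$. Comparing dimensions, $\mathrm{Jac}_{\rm re}(\Sigma)=z(\xi)+T$ for any real potential $\xi$. Finally, both $\Psi(z(\xi))=[P-\rho P]$ and $\mathcal A(Z_0)$ lie in $T^-$. Hence $\mathrm{Skl}_{\rm re}(Z_0)$ is a coset of the above kernel. $\square$

## 3 - Boundary conditions.

**3.1 - The Sklyanin condition.** Write $\xi^\dagger(\lambda):=\lambda^{g-1}\xi(1/\lambda)$. We say that a matrix-valued Laurent polynomial $M$ *intertwines* $\xi$ if

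$$M\xi=\xi^\dagger M. \tag{3.1}$$

For $M=K$, this is the Sklyanin condition (4.1) of [15], with $q=g-1$.

**Lemma 3.1**

*Let $\xi$ be a real potential. Then $z(\xi)\in\mathrm{Dur}_{\rm re}(A,B)$ if and only if $K$ intertwines $\xi$.*

**Proof:** Extend $\xi$ along the line $y=0$ as in Theorem 2.1, and set

$$f:=u_y-Ae^u-Be^{-u}\qquad\text{and}\qquad X:=K\xi-\xi^\dagger K .$$

Since $K$ is symmetric, $KU-U^tK$ is antisymmetric. Computing its upper right entry gives

$$KU-U^tK=fR,\qquad R:=i(\lambda-1/\lambda)(N_--N_+). \tag{3.2}$$

As $U(1/\lambda)=U(\lambda)^t$, equation (2.3) gives $\xi^\dagger_x=[U^t,\xi^\dagger]$, and therefore

$$X_x=U^tX-XU+f\,(R\xi-\xi^\dagger R). \tag{3.3}$$

Suppose that $X$ vanishes at $x=0$. By (2.4), the coefficient of $\lambda^{-1}$ in the upper right entry of $X$ is

$$4A\beta_{-1}+4B\beta_{g-1}+\alpha_0+\alpha_{g-1}=if .$$

Thus (3.3) is a homogeneous linear differential equation for the finitely many coefficients of $X$. It follows that $X$, and with it $f$, vanishes for all $x$.

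Suppose conversely that $f$ vanishes for all $x$. Since $\xi^2=(\xi^\dagger)^2=\nu^2\,\mathrm{Id}$, we have the two equations

$$U^tX-XU=X_x\qquad\text{and}\qquad \xi^\dagger X+X\xi=0. \tag{3.4}$$

If $X$ is not identically zero, let $\lambda^nX_n$ be its lowest term which is not identically zero in $x$. The matrices $U$ and $\xi$ both begin with $e^uN_+/(4i\lambda)$, while $U^t$ and $\xi^\dagger$ both begin with $e^uN_-/(4i\lambda)$. At order $\lambda^{n-1}$, the equations (3.4) therefore read

$$N_-X_n\mp X_nN_+=0 .$$

Hence the first row and first column of $X_n$ vanish. At order $\lambda^n$, by (2.4), their lower left entries now read

$$e^u(X_{n+1})_{11}\mp e^{-u}(X_n)_{22}=0 .$$

Hence $X_n=0$, a contradiction. $\square$

The next observation is where the parity of $g$ constrains the boundary condition.

**Lemma 3.2**

*If $M$ intertwines a real potential, then $M(-1)$ is not a non-zero multiple of the identity.*

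**Proof:** Since $g$ is even, $\xi^\dagger(-1)=-\xi(-1)$. If $M(-1)$ were such a multiple, then (3.1) would give $\xi(-1)=0$. However, $\mathrm{Det}(\xi(-1))=-\Delta(-1)\neq0$. $\square$

**Lemma 3.3**

*The map $z\mapsto-z$ preserves $\mathrm{Jac}_{\rm re}(\Sigma)$ and exchanges $\mathrm{Dur}_{\rm re}(A,B)$ with $\mathrm{Dur}_{\rm re}(-A,-B)$.*

**Proof:** Let $H:=\mathrm{diag}(1,-1)$. The real potential $\xi':=-H\xi H$ is obtained from $\xi$ by changing the sign of $\alpha$. Thus $\phi'=-\phi\circ\sigma_1$ and $P'=\sigma_1P$. The divisor $P+\sigma_1P-2(0)-2(\infty)$ is equivalent to $g-1$ fibres of $\lambda$, and so is canonical. Hence $z(\xi')=-z(\xi)$. Since $-HKH$ is Sklyanin's matrix for $(-A,-B)$, Lemma 3.1 finishes the proof. $\square$

**3.2 - Recovering Sklyanin's matrix.** Suppose now that $B=-A$. Then $K=(1+1/\lambda)K_A$, where

$$K_A(\lambda):=\begin{pmatrix}4A\lambda&\lambda-1\\ \lambda-1&4A\end{pmatrix}=K_A(0)+\lambda\,\mathrm{Adj}(K_A(0)),$$

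and $\mathrm{Adj}$ denotes the adjugate. The roots of $\mathrm{Det}(K_A)=16A^2\lambda-(\lambda-1)^2$ are positive numbers $r$ and $1/r$. Define $Z_0$ and $Z_0^*$ by (2.5) for this $r$.

If $A\neq0$, then $r\neq1$, and $Z_0$ and $Z_0^*$ are complementary special subsets of $S$. If $A=0$, then $S$ is empty, $Z_0=Z_0^*$ is the fibre over $1$, and $\mathcal A(Z_0)=0=\mathcal A(\emptyset)$. In both cases, $\mathrm{Skl}_{\rm re}(Z_0)$ and $\mathrm{Skl}_{\rm re}(Z_0^*)$ are real Sklyanin subspaces.

Setting $k:=\lambda^{-1}\mathrm{Det}(K_A)$, and writing $(k)$ for its divisor on $\Sigma$, we have

$$K_{\pm A}(1/\lambda)K_{\pm A}(\lambda)=k\,\mathrm{Id}\qquad\text{and}\qquad (k)=Z_0+Z_0^*-2(0)-2(\infty). \tag{3.5}$$

**Lemma 3.4**

*A real potential $\xi$ is intertwined by $K_A$ or by $K_{-A}$ if and only if $z(\xi)\in\mathrm{Skl}_{\rm re}(Z_0)\cup\mathrm{Skl}_{\rm re}(Z_0^*)$.*

**Proof:** We first express (3.1) in terms of divisors. Away from the branch points, the two eigenlines $[1:\phi]$ over a given $\lambda$ span $\mathbb C^2$, and $[1:\phi\circ\rho]$ is the $\nu$-eigenline of $\xi^\dagger$. A non-zero matrix $M=M_0+\lambda M_1$ therefore intertwines $\xi$ if and only if

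$$Mv=h\,(v\circ\rho) \tag{3.6}$$

for some non-zero meromorphic function $h$ on $\Sigma$. Applying (3.6) twice gives

$$M(1/\lambda)M(\lambda)v=h\,(h\circ\rho)\,v. \tag{3.7}$$

Define the divisor of a meromorphic vector to be the pointwise minimum of the divisors of its entries. Then $(v)=-P$ and $(Mv)=Z-P-2(\infty)$ for some $Z\geqslant0$. A point other than $\infty$ belongs to $Z$ exactly when $M$ annihilates the line $[1:\phi]$ there. By (3.6),

$$(h)=Z+\rho P-P-2(\infty). \tag{3.8}$$

In particular, $Z$ has degree $2$ and, by (2.2), $\Psi(z(\xi))=\mathcal A(Z)$.

Suppose that $M=K_{\pm A}$ intertwines $\xi$. If $A=0$, then $M(1)=0$, and so $Z=Z_0$. If $A\neq0$, then (3.5) and (3.7) give $h\,(h\circ\rho)=k$, whence $Z+\rho Z=Z_0+Z_0^*$. Thus $Z$ is $Z_0$, $Z_0^*$, or the fibre over $r$ or $1/r$. The fibres are excluded because $M(r)$ and $M(1/r)$ are non-zero. This proves one implication.

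Suppose conversely that $\Psi(z(\xi))=\mathcal A(Z)$ with $Z\in\{Z_0,Z_0^*\}$. By (2.2), there is a function $h$ with divisor (3.8). The product $h\,(h\circ\rho)$ has the same divisor as $k$, and we scale $h$ so that the two are equal.

Both entries of $h\,(v\circ\rho)$ have poles bounded by $P+2(\infty)$. This divisor has degree $g+3$, and is non-special because it dominates $D$. By the Riemann–Roch theorem, the functions with such poles form a space of dimension $4$. Since $\phi$ is not a function of $\lambda$ alone, $1,\lambda,\phi,\lambda\phi$ is a basis of this space. Hence (3.6) holds for some $M=M_0+\lambda M_1$, and this matrix intertwines $\xi$.

It remains to identify $M$. By (3.7), $M(1/\lambda)M(\lambda)=k\,\mathrm{Id}$, so that $\mathrm{Det}(M)$ is a non-zero polynomial of degree at most $2$. It vanishes at $r$ and $1/r$, since $M$ annihilates the eigenlines at the points of $Z$. When $r=1$, this forces $M(1)=0$, and the root is double. Thus $\mathrm{Det}(M)$ is a non-zero multiple of $\mathrm{Det}(K_A)=\lambda k$. It follows that $\lambda M(1/\lambda)=\varepsilon\,\mathrm{Adj}(M(\lambda))$ for some constant $\varepsilon$, that is,

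$$M_1=\varepsilon\,\mathrm{Adj}(M_0)\qquad\text{and}\qquad M_0=\varepsilon\,\mathrm{Adj}(M_1).$$

Hence $\varepsilon=\pm1$. If $\varepsilon=-1$, then the invertible matrix $M(-1)$ equals $M_0+\mathrm{Adj}(M_0)=\mathrm{Tr}(M_0)\,\mathrm{Id}$, contradicting Lemma 3.2. So $M=M_0+\lambda\,\mathrm{Adj}(M_0)$.

Finally, the coefficient of $\lambda^{-1}$ in (3.1) gives $M_0N_+=N_-M_0$. The invertible matrix $M_0$ is therefore symmetric, with vanishing upper left entry. Consequently $M$ is a non-zero multiple of $K_{A'}$ for some $A'\in\mathbb C$. Comparing determinants gives $A'=\pm A$. $\square$

**3.3 - Proofs of main results.**

**Proof of Theorem 1.1:** It is enough to prove (1) and (2). Since $K(-1)=4(A+B)\,\mathrm{Id}$, assertion (1) follows from Lemmas 3.1 and 3.2.

Now let $B=-A$, and write $\mathcal D_\pm:=\mathrm{Dur}_{\rm re}(\pm A,\mp A)$. These sets are closed, by Theorem 2.1 and Lemma 3.1. By Lemmas 3.1 and 3.4,

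$$\mathcal D_+\cup\mathcal D_-=\mathrm{Skl}_{\rm re}(Z_0)\cup\mathrm{Skl}_{\rm re}(Z_0^*).$$

If $A=0$, the two terms on each side coincide, and (2) follows from Lemma 2.2.

If $A\neq0$, then $\mathcal D_+$ and $\mathcal D_-$ are disjoint. To see this, suppose that both $K_A$ and $K_{-A}$ intertwine $\xi$. Taking their sum and difference, so do $N_++N_-$ and $\mathrm{diag}(\lambda,1)$. Then $\xi$ commutes with

$$(N_++N_-)^{-1}\,\mathrm{diag}(\lambda,1)=N_++\lambda N_- .$$

Hence $\xi=\beta\,(N_++\lambda N_-)$ and $\Delta=-(\lambda\beta)^2$, which is impossible because $\Delta$ has simple roots.

By Lemma 2.2, $\mathrm{Skl}_{\rm re}(Z_0)$ is connected, and so lies in one of the sets $\mathcal D_\pm$. By Lemma 3.3, its negative $\mathrm{Skl}_{\rm re}(Z_0^*)$ lies in the other. Thus $\mathcal D_+$ is exactly one of these two tori. $\square$

**Proof of Theorem 1.2:** The first assertion is Lemma 3.3. Set $z_1:=z_0+LV_2$, so that $\pm z_1\in\mathrm{Jac}_{\rm re}(\Sigma)$. By Theorem 1.1,

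$$\mathrm{Dur}_{\rm re}(A,B)=\{z\in\mathrm{Jac}_{\rm re}(\Sigma)\mid\Psi(z)=\Psi(z_0)\}.$$

Hence (2) holds if and only if $\Psi(-z_1)=\Psi(z_0)$, which is (1). Since $u[z_0](x,y+L)=u[z_1](x,y)$, condition (3) says that $z_1\in\mathrm{Dur}_{\rm re}(-A,-B)$, which is (2). $\square$

## A - Bibliography.

[1] Beauville A., Jacobiennes des courbes spectrales et systèmes hamiltoniens complètement intégrables, *Acta Math.*, **164**, (1990), 211–235

[2] Belokolos E. D., Bobenko A. I., Enol'skii V. Z., Its A. R., Matveev V. B., *Algebro-Geometric Approach to Nonlinear Integrable Equations*, Springer-Verlag, (1994)

[3] Bikbaev R. F., Finite-gap solutions of boundary value problems for integrable equations, *Math. Notes*, **48**, no. 2, (1990), 725–731

[4] Bikbaev R. F., Its A. R., Algebrogeometric solutions of the nonlinear boundary problem on a segment for the sine-Gordon equation, *Math. Notes*, **52**, no. 4, (1992), 1005–1011

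[5] Bobenko A. I., All constant mean curvature tori in $\mathbb R^3$, $\mathbb S^3$, $\mathbb H^3$ in terms of theta-functions, *Math. Ann.*, **290**, no. 2, (1991), 209–245

[6] Bobenko A. I., Kuksin S. B., Small-amplitude solutions of the sine-Gordon equation on an interval under Dirichlet or Neumann boundary conditions, *J. Nonlinear Sci.*, **5**, no. 3, (1995), 207–232

[7] Corrigan E., Dorey P. E., Rietdijk R. H., Sasaki R., Affine Toda field theory on a half line, *Phys. Lett. B*, **333**, (1994), 83–91

[8] Hauswirth L., Kilian M., Schmidt M. U., Finite type minimal annuli in $\mathbb S^2\times\mathbb R$, *Illinois J. Math.*, **57**, no. 3, (2013), 697–741

[9] Hitchin N. J., Harmonic maps from a 2-torus to the 3-sphere, *J. Diff. Geom.*, **31**, no. 3, (1990), 627–710

[10] Kilian M., On constant mean curvature surfaces satisfying integrable boundary conditions, arXiv:2412.05068

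[11] Kilian M., Smith G., On the elliptic sinh-Gordon equation with integrable boundary conditions, *Nonlinearity*, **34**, no. 8, (2021), 5119–5135

[12] Mumford D., *Tata Lectures on Theta II*, Progress in Mathematics, **43**, Birkhäuser, (1984)

[13] Pinkall U., Sterling I., On the classification of constant mean curvature tori, *Ann. of Math.*, **130**, no. 2, (1989), 407–451

[14] Sklyanin E. K., Boundary conditions for integrable equations, *Funct. Anal. Appl.*, **21**, (1987), 164–166

[15] Smith G. A., On the elliptic sinh-Gordon equation with integrable boundary conditions II - Baker–Akhiezer theory, arXiv:2412.07896
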